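\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dr}{\,\frac{\mathrm{d}\rho}{\rho}}
\DeclareMathOperator{\dv}{div}

\title{Sharp Speed of Collapse for the Classical Patlak-Keller-Segel Equation in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent On $\R^3$ the Patlak-Keller-Segel equation is supercritical with respect to its conserved mass. Its singularities have been described for radial data and near special solutions. In this article, we determine the maximal speed of blow-up, measured by free energy and by displacement of mass, for arbitrary non-negative data in $L^1\cap L^\infty$. No symmetry, no moment condition and no a priori bound on the growth of the density are assumed. If $T$ is the blow-up time, the free energy dissipated up to time $t$ is at most of order $(T-t)^{-1/3}$, and the solution converges to a measure at rate $(T-t)^{1/3}$ in the quadratic Wasserstein distance. These are the rates of the collapsing spherical shell. They are attained if and only if a Dirac mass forms, and every Dirac mass forms at the length scale $(T-t)^{1/3}$. The results follow from a new inequality, which bounds the excess of potential energy over entropy by the square root of the $L^1$-norm of the flux. Both the exponent and the coefficient of the entropy are optimal. Its proof uses an interaction identity, quartic in the density, which brings out the planar critical mass $8\pi$ as an upper bound for the mean line density of thin filaments.
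\end{abstract}

\section{Introduction}

We consider the classical Patlak-Keller-Segel equation
\begin{equation}\label{pks}
\partial_t u=\Delta u-\nabla\cdot(u\nabla v),\qquad v=E_3*u\qquad\text{on }\R^3\times(0,T),
\end{equation}
where $E_3(x)=(4\pi|x|)^{-1}$. It models cells attracted by a chemical which they emit, and also a cloud of self-gravitating Brownian particles. The initial density $u_0\in L^1\cap L^\infty$ is non-negative with total mass $M>0$. By the standard local theory, (\ref{pks}) has a unique maximal mild solution in $C([0,T);L^1)\cap L^\infty_{\rm loc}([0,T);L^\infty)$, and $T\geq\|u_0\|_\infty^{-1}$. The solution conserves mass, and is smooth and positive for $t>0$. Its flux, free energy and dissipation are
\[
j:=\nabla u-u\nabla v,\qquad \mathcal F[u]:=\int u\log u-\frac12\int uv,\qquad D:=\int\frac{|j|^2}{u}.
\]
When $T<\infty$, we put
\[
\mathcal D(t):=\int_{T/2}^tD(s)\dd s .
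\]
This quantity is always finite for $t\in[T/2,T)$. If $u_0$ has a finite second moment, it equals $\mathcal F[u(T/2)]-\mathcal F[u(t)]$.

\subsection{Existing research works}

In the plane, the logarithmic Hardy-Littlewood-Sobolev inequality \cite{Be93,CL92} compares entropy with potential energy and singles out the mass $8\pi$. See \cite{BDP06}. Below this mass, Hsieh-Yu \cite{HY20} prove convergence to a self-similar profile for all integrable data. Above it, solutions blow up by forming Dirac masses \cite{SS01,Su05}. Recently, Buseghin-Collot have determined the dynamics at the critical mass \cite{BC26a} and classified the radial dynamics \cite{BC26b}, in both cases for data with a finite second moment.

In dimension $n\geq3$, the article \cite{HY20} characterizes the solutions which decay like the heat kernel. Its authors identify the behavior at singularities as the main obstacle to a fuller theory. Several mechanisms of blow-up are known in $\R^3$. There are self-similar solutions \cite{BCKSV99}, whose stability is studied in \cite{GS24,LSZ26,LZ25}. There are axisymmetric solutions which concentrate along a circle \cite{HNS25}. Finally, a thin spherical shell of radius comparable to $(T-t)^{1/3}$ can carry a fixed mass into a point. This last mechanism was found by Herrero-Medina-Vel\'azquez \cite{HMV97}. Collot-Ghoul-Masmoudi-Nguyen \cite{CGMN23} construct such solutions and prove their stability under radial perturbations.

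General estimates near the blow-up time, such as those of Souplet-Winkler \cite{SW19} and Chabi-Souplet \cite{CS26}, rely on radial symmetry, which reduces (\ref{pks}) to a scalar equation with a comparison principle. For arbitrary data, the only upper bound on $\mathcal D$ that we know in the literature comes from the virial identity
\[
\frac{\mathrm d}{\mathrm dt}\int|x|^2u=6M-\int uv .
\]
It needs a finite second moment and gives $\mathcal D(t)=o\big((T-t)^{-1}\big)$. The shell has $\mathcal D(t)\asymp(T-t)^{-1/3}$. It is therefore natural to ask whether a non-radial solution can collapse faster than the shell, or form a Dirac mass at another scale. For the mass-supercritical Schr\"odinger equation, the analogous sharp bound on the blow-up speed is due to Merle-Rapha\"el-Szeftel \cite{MRS14} in the radial class.

\subsection{Main results}

Our first result is an inequality for a single density. It plays a role in $\R^3$ similar to that of the logarithmic Hardy-Littlewood-Sobolev inequality in the plane.

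\begin{thm}\label{thm1}
There is a universal constant $C$ such that every non-negative $u\in W^{1,1}\cap L^\infty$ with total mass $M>0$ satisfies, with $v=E_3*u$,
\begin{equation}\label{main}
\frac12\int uv-\int u\log_+\big(M^2u\big)\;\leq\;CM\Big(1+\|\nabla u-u\nabla v\|_1\Big)^{1/2}.
\end{equation}
The inequality is false if the exponent $1/2$ is lowered. It is also false if the entropy term is multiplied by a constant less than $1$.
\end{thm}

Since $\|j\|_1^2\leq MD$, the inequality (\ref{main}) controls the free energy by the fourth root of its dissipation. This has the following consequences for (\ref{pks}).

\begin{thm}\label{thm2}
Let $u$ be the maximal solution to (\ref{pks}) with non-negative data $u_0\in L^1\cap L^\infty$ of mass $M>0$. There is a universal constant $C$ for which the following statements hold.
\begin{enumerate}
\item[$(1)$] If $T<\infty$, then $u(t)$ converges narrowly as $t\to T$ to a measure $\mu_T$ of mass $M$. Denoting by $m_i$ the masses of its atoms, we have
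\begin{equation}\label{speed}
\limsup_{t\to T}\Big[(T-t)^{1/3}\,\mathcal D(t)+(T-t)^{-2/3}\,W_2\big(u(t),\mu_T\big)^2\Big]\leq CM\Big(\sum_im_i^2\Big)^{1/3}.
\end{equation}
\item[$(2)$] If $T<\infty$ and the critical Morrey norm $\sup_{x,r}r^{-1}\int_{B_r(x)}u(t)$ stays bounded, then as $t\to T$,
\[
\mathcal D(t)=\mathrm O\big(|\log(T-t)|^4\big),\qquad W_2\big(u(t),\mu_T\big)=\mathrm O\big(\sqrt{T-t}\,|\log(T-t)|^2\big).
\]
\item[$(3)$] If $M=1$, $u_0$ is supported in a unit ball and $\mathcal F[u_0]\leq-C$, then $T\leq C\,|\mathcal F[u_0]|^{-3}$. The exponent $3$ is optimal.
\end{enumerate}
\end{thm}

The solutions which reach the maximal speed can be characterized.

\begin{thm}\label{thm3}
Let $u$ be as in Theorem \ref{thm2} with $T<\infty$. The following four statements are equivalent:
\begin{enumerate}
\item[$1.$] $\mu_T$ has an atom;
\item[$2.$] $\limsup_{t\to T}(T-t)^{1/3}\,\mathcal D(t)>0$;
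\item[$3.$] $\mathcal D(t)\asymp(T-t)^{-1/3}$ as $t\to T$;
\item[$4.$] $W_2(u(t),\mu_T)\asymp(T-t)^{1/3}$ as $t\to T$.
\end{enumerate}
Moreover, if $\mu_T(\{x_0\})=m>0$ and $R(t):=(T-t)^{1/3}$, then
\begin{equation}\label{scale}
\lim_{K\to\infty}\limsup_{t\to T}\bigg|\int_{B_{KR(t)}(x_0)}u(t)-m\bigg|=0,\qquad
\lim_{\epsilon\to0}\limsup_{t\to T}\int_{B_{\epsilon R(t)}(x_0)}u(t)=0 .
\end{equation}
\end{thm}

The shell solutions of \cite{CGMN23,HMV97} form a Dirac mass, so both exponents in (\ref{speed}) are sharp. We do not obtain an upper bound for $\|u(t)\|_\infty$. Our method is specific to dimension three, and we make no claim for $n\geq4$.

\subsection{Methodology and structure of the article}

\subsubsection{The difficulty at small scales}

Let $a_r(y)$ be the mass of $B_r(y)$ divided by $2r$. Then
\[
\frac12\int uv=\frac1{4\pi}\int_0^\infty\!\!\int a_\rho\,u\dd y\dr .
\]
Since nothing is known about $\|u\|_\infty$, the number of scales which contribute can be far larger than the right-hand side of (\ref{main}). Consider a circular filament with line density $8\pi$ and thickness $e^{-L}$. Its potential energy, its entropy and $\|j\|_1$ are all of order $L$. Thus (\ref{main}) cannot be proved by estimating its two terms separately. They must cancel up to $\mathrm O(\sqrt L)$. Per unit mass and per unit of logarithmic scale, the potential energy is $a_\rho/4\pi$ and the entropy is $2$. We must therefore show that $a_\rho\leq8\pi$ on average, with no loss in the constant and with no knowledge of the geometry of $u$.

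\subsubsection{Two monotonicity formulas}

In Sect.\,2 we write the attraction as the divergence of a non-negative stress, carried by the segments which join pairs of particles. This representation is due to Irving-Kirkwood \cite{IK50}. It turns the stress into a one-dimensional varifold, to which the classical monotonicity formula \cite{AA76} applies. We average the center of that formula against $u$, as in the interaction Morawetz estimate of \cite{CKSTT04}.

The main step is in Sect.\,3, where the stress is tested against a vector field generated by the stress itself. This field superposes transversal dilations of the kind used in Allard's tilt-excess estimate \cite{Al72}. After symmetrization, the resulting quadratic form is a sum of squares. Related positivity appears in the bilinear virial identities of Planchon-Vega \cite{PV09} and in Serre's work \cite{Se18} on divergence-free positive tensors. We bound the form from below by comparing $u$ with a line of density $8\pi$. The errors measure the deviation of mass from a line, and they are controlled by the increment in the first monotonicity formula.

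\subsubsection{From the inequality to the dynamics}

In Sect.\,4 a pigeonhole argument over scales combines the two formulas and proves Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are derived in Sect.\,5. The idea of obtaining a superlinear differential inequality by bounding the free energy with a power of its dissipation goes back to Winkler \cite{Wi13}, who used it for radial solutions of the fully parabolic system.

\subsection{Notations}
\begin{itemize}
\item Function spaces are over $\R^3$, and $\|\cdot\|_p$ is the $L^p$-norm. $B_r(y)$ is the ball with center $y$ and radius $r$.
\item $C$ denotes a universal constant unless stated otherwise, and $A\lesssim B$ means $A\leq CB$. The notation $A\asymp B$ means that $A/B$ lies between two positive constants, which may depend on the solution.
\item $W_2(\mu,\nu)^2$ is the infimum of $\int|x-y|^2$ over all couplings of two measures with the same mass. No moment condition is imposed.
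\end{itemize}

\section{Bond measure and the first monotonicity formula}

In Sects.\,2--4, $u\in W^{1,1}\cap L^\infty$ is a fixed non-negative function and $\mu:=u\dd x$. Define the \emph{bond measure} $\Sigma$ on $\R^3\times\mathbb S^2$ by
\begin{equation}\label{bond}
\int\phi(x,\tau)\dd\Sigma:=\iint\int_0^1\phi\Big(sy+(1-s)y',\frac{y-y'}{|y-y'|}\Big)\dd s\;\frac{\mathrm d\mu(y)\dd\mu(y')}{8\pi|y-y'|}.
\end{equation}
Its total mass is $|\Sigma|=\frac12\int uv$. We write $\Sigma(B)$ for $\Sigma(B\times\mathbb S^2)$. This spatial marginal has a bounded density, since $u\in L^1\cap L^\infty$. Whenever $(x,\tau)$ is the variable of $\Sigma$ and $y$ is a second point, we put $z:=y-x$.

\begin{lem}\label{lem-virial}
Every bounded Lipschitz vector field $X$ satisfies
\begin{equation}\label{virial}
\int\tau\cdot DX\,\tau\dd\Sigma=\int\Big(\frac12|\nabla v|^2\dv X-\nabla v\cdot DX\,\nabla v\Big)=\int\dv X\dd\mu+\int X\cdot j .
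\end{equation}
The first equality holds for any non-negative $u\in L^1\cap L^\infty$.
\end{lem}

\begin{proof}[\bf Proof]
All three expressions equal $-\int u\,X\cdot\nabla v$. For the first one, integration along the segments in (\ref{bond}) gives
\[
\iint\frac{(X(y)-X(y'))\cdot(y-y')}{8\pi|y-y'|^3}\dd\mu\dd\mu,
\]
which is the symmetrized form of that integral. For the second one, use $-u=\Delta v$ and $\nabla v\in H^1$, and integrate by parts. For the third one, use $-u\nabla v=j-\nabla u$.
\end{proof}

We introduce the quantities
\[
a_r(y):=\frac{\mu(B_r(y))}{2r},\qquad \Theta_r(y):=\frac{\Sigma(B_r(y))}r+\int_{|z|>r}\frac{|z\times\tau|^2}{|z|^3}\dd\Sigma .
\]
By Fubini's theorem,
\begin{equation}\label{layer}
\int\frac{\mathrm d\mu(x)}{\max\{|x-y|,r\}}=2\int_r^\infty a_\rho(y)\dr .
\end{equation}
Apply (\ref{virial}) to $X_r(x):=(x-y)/\max\{|x-y|,r\}$. The first expression is $\Theta_r(y)$. The integrand of the second one is non-negative in $B_r(y)$. Outside this ball it equals $(\partial_\rho v)^2/\rho$, where $\rho=|x-y|$. Gauss' theorem and the Cauchy-Schwarz inequality give $\int_{\partial B_\rho(y)}(\partial_\rho v)^2\geq a_\rho(y)^2/\pi$. Hence
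\begin{equation}\label{mono}
\frac1\pi\int_r^\infty a_\rho(y)^2\dr\;\leq\;\Theta_r(y)\;=\;2a_r(y)+4\int_r^\infty a_\rho(y)\dr+\int X_r\cdot j .
\end{equation}

\begin{lem}\label{lem-point}
Suppose that $M=1$ and $J\geq\max\{1,\|j\|_1\}$. For all $y\in\R^3$ and $r\geq e^{-J}$, it holds
\begin{equation}\label{point}
\Theta_r(y)+a_r(y)^2+\int_r^\infty a_\rho(y)\dr\lesssim J .
\end{equation}
\end{lem}

\begin{proof}[\bf Proof]
Since $a_\rho\geq ra_r/\rho$ for $\rho\geq r$, we have $a_r\leq\int_r^\infty a_\rho\dr$ and $a_r^2\leq2\int_r^\infty a_\rho^2\dr$. Use $a_\rho\leq1/(2\rho)$ for $\rho\geq1$ and $6a_\rho\leq a_\rho^2/(2\pi)+18\pi$ for $\rho\leq1$. Then (\ref{mono}) yields
\[
\Theta_r\leq J+6\int_r^\infty a_\rho\dr\leq J+3+\frac12\Theta_r+18\pi J .
\]
All three bounds follow.
\end{proof}

Now we average over the center. Let
\[
P(r):=\int a_r\dd\mu,\qquad N(r):=\int_r^\infty P(\rho)\dr,\qquad Z(r):=\iint_{|z|<r}\frac{|z\times\tau|^2}{|z|^3}\dd\Sigma\dd\mu(y),
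\]
and
\[
Y(r):=Z(r)-8\int_0^rP(\rho)\dr .
\]
Notice that $N(0)=4\pi|\Sigma|$ by (\ref{layer}).

\begin{lem}\label{lem-Y}
Under the assumptions of Lemma \ref{lem-point}, for $r\geq e^{-J}$ we have
\begin{equation}\label{Y}
\frac1\pi\int_0^r\!\!\int a_\rho(a_\rho-8\pi)\dd\mu\dr\;\leq\;Y(r)\;\leq\;2\int(a_r-8\pi)\dd\Sigma+4N(r)+CrJ^{3/2}.
\end{equation}
\end{lem}

\begin{proof}[\bf Proof]
The bond measure of $u1_{B_r(y)}$ is carried by $B_r(y)$ and is dominated by $\Sigma$. Apply the inequality in (\ref{mono}) to this density with a radius $\epsilon\to0$. As $\Sigma(B_\epsilon(y))/\epsilon\to0$, we get
\[
\frac1\pi\int_0^ra_\rho(y)^2\dr\leq\int_{|z|<r}\frac{|z\times\tau|^2}{|z|^3}\dd\Sigma .
\]
Integration against $\mu$ gives the first inequality in (\ref{Y}).

Next, compute $\Theta_\epsilon-\Theta_r$ by the equality in (\ref{mono}) and let $\epsilon\to0$. Since $|X_\epsilon-X_r|\leq1_{B_r(y)}$,
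\[
\int_{|z|<r}\frac{|z\times\tau|^2}{|z|^3}\dd\Sigma\leq\frac{\Sigma(B_r(y))}r+4\int_0^ra_\rho(y)\dr+\int_{B_r(y)}|j| .
\]
Integrating against $\mu$, we obtain
\[
Y(r)\leq2\int a_r\dd\Sigma-4\int_0^rP(\rho)\dr+2r\int a_r|j| .
\]
The middle term equals $4N(r)-16\pi|\Sigma|$. The last one is at most $CrJ^{3/2}$ by (\ref{point}).
\end{proof}

\section{Interaction estimate for the stress}

In this section we estimate the integral $\int(a_r-8\pi)\dd\Sigma$ in (\ref{Y}), after an average in $r$. Put $g(z):=e^{-|z|^2/2}$ and
\begin{equation}\label{abar}
\overline a_r(x):=\frac1{\sqrt{2\pi}\,r}\int g\Big(\frac{y-x}r\Big)\dd\mu(y)=\int_0^\infty a_{sr}(x)\,\sqrt{2/\pi}\;s^2e^{-s^2/2}\dd s .
\end{equation}
The weight in the last integral is a probability density. We also define
\begin{equation}\label{A}
A(r):=r\iint\frac{|z\times\tau|^2}{\max\{r,|z|\}^4}\dd\Sigma\dd\mu(y)=\int_0^\infty\min\Big\{\frac{\rho^3}{r^3},\frac r\rho\Big\}\dd Z(\rho).
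\end{equation}
Our main result in this section is

\begin{prop}\label{prop-int}
Suppose that $M=1$ and $J\geq\max\{3,\|j\|_1\}$. For $r\geq e^{-J}$, we have $A(r)\lesssim J$ and
\begin{align}
P(r)&\lesssim J^{1/3}+(rJ^2)^{1/3},\label{P}\\
\int(\overline a_r-8\pi)\dd\Sigma&\lesssim(\log J)^2A(r)+N(r)+1+rJ^2.\label{8pi}
\end{align}
\end{prop}

We first work at $r=1$ and allow any total mass. With $e_1,e_2,e_3$ the standard basis, let
\[
\sigma:=\Sigma-\mu\otimes(\delta_{e_1}+\delta_{e_2}+\delta_{e_3}).
\]
This finite signed measure includes the pressure, and (\ref{virial}) becomes
\begin{equation}\label{stress}
\int\tau\cdot DX\,\tau\dd\sigma=\int X\cdot j .
\end{equation}
The proposition will follow from upper and lower bounds for
\[
Q:=\iint g(z)\,|\tau\times\tau'|^2\dd\sigma(x,\tau)\dd\sigma(y,\tau').
\]

\subsection{Upper bound of $Q$}

\begin{lem}\label{lem-upper}
Suppose that $\|j\|_1+\Theta_r(y)+\int_1^\infty a_\rho(y)\dr\leq K$ for all $y\in\R^3$ and $r\geq1$. Then $Q\lesssim A(1)+K^2$.
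\end{lem}

\begin{proof}[\bf Proof]
Define the smooth radial functions $\kappa:=2(1-g)/|z|^2$ and $k:=\kappa-g$. They satisfy
\[
\nabla\kappa=-\frac{2k\,z}{|z|^2},\qquad0\leq k\lesssim\min\{|z|^2,|z|^{-2}\}.
\]
We apply (\ref{stress}) to the bounded Lipschitz field
\[
X(y):=\int\kappa(z)\big(z-(z\cdot\tau)\tau\big)\dd\sigma(x,\tau).
\]
The left-hand side of (\ref{stress}) is the integral against $\sigma\otimes\sigma$ of
\[
\kappa\,|\tau\times\tau'|^2-\frac{2k}{|z|^2}\Big[(z\cdot\tau')^2-(z\cdot\tau)(z\cdot\tau')(\tau\cdot\tau')\Big].
\]
Symmetrize under the exchange of $(x,\tau)$ and $(y,\tau')$. Twice the bracket is then replaced by
\[
\big|(z\cdot\tau')\tau-(z\cdot\tau)\tau'\big|^2=\big|z\times(\tau\times\tau')\big|^2=|z|^2|\tau\times\tau'|^2-\big(z\cdot(\tau\times\tau')\big)^2 .
\]
Since $\kappa-k=g$, we arrive at the identity
\begin{equation}\label{quartic}
Q+\iint\frac{k(z)}{|z|^2}\big(z\cdot(\tau\times\tau')\big)^2\dd\sigma\dd\sigma=\int X\cdot j .
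\end{equation}
Expand $\sigma$ in the double integral. The two diagonal terms are non-negative. The two mixed terms add up to $-2\iint k|z|^{-2}|z\times\tau|^2\dd\Sigma\dd\mu$. Therefore $Q\leq CA(1)+K\|X\|_\infty$.

It remains to show $\|X\|_\infty\lesssim K$. Fix $y$ and a unit vector $e$, and let $\widetilde X(x):=\kappa(z)(e\cdot z)z$. This field is Lipschitz with $|\widetilde X|\leq2$. A direct calculation gives
\[
\tau\cdot D_x\widetilde X\,\tau=\kappa\;e\cdot\big(z-(z\cdot\tau)\tau\big)-2(e\cdot z)\Big(g+k\,\frac{|z\times\tau|^2}{|z|^2}\Big).
\]
Using (\ref{stress}) for $\widetilde X$, we obtain
\[
|e\cdot X(y)|\leq2\|j\|_1+2\int\Big(|z|\,g+k\,\frac{|z\times\tau|^2}{|z|}\Big)\dd\Sigma+C\int\frac{\mathrm d\mu(x)}{\max\{|z|,1\}} .
\]
The term with $|z|g$ is at most $CK$, because $\Sigma(B_r(y))\leq Kr$ for $r\geq1$. The term with $k$ is at most $C\Theta_1(y)$. The last term is at most $CK$ by (\ref{layer}).
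\end{proof}

\subsection{Lower bounds of $Q$}

\begin{lem}\label{lem-lower}
Let $I:=\iint e^{-|z|^2/3}\dd\Sigma\dd\mu(y)$. For every $\epsilon\in(0,1/2)$, it holds
\begin{align}
\int a_1^3\dd\mu&\lesssim Q+4I,\label{low1}\\
4\sqrt{2\pi}\int(\overline a_1-8\pi)\dd\Sigma&\leq Q+C(\log\epsilon)^2\big(A(1)+\epsilon^2I\big)+CN(1).\label{low2}
\end{align}
\end{lem}

\begin{proof}[\bf Proof]
\textbf{Step 1.} For $w\in\R^3$, write $g_w:=g(\cdot-w)$. With $c_0:=(\pi/2)^{3/2}$, we have
\begin{equation}\label{conv}
\int g_w(x)^2g_w(y)^2\dd w=c_0\,g(y-x).
\end{equation}
Define
\[
S(w):=\int g_w^2\,\tau\otimes\tau\dd\Sigma,\qquad p(w):=\int g_w^2\dd\mu,\qquad q(w):=\int g_w\dd\mu\geq p(w).
\]
Let $\mathbf n$ be a unit eigenvector for the largest eigenvalue of $S=S(w)$, and put
\[
\alpha:=\operatorname{tr}S,\qquad\beta:=\alpha-\mathbf n\cdot S\mathbf n=\int g_w^2\,|\tau\times\mathbf n|^2\dd\Sigma .
\]
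As $S\geq0$, we have $\alpha-\beta\geq\alpha/3\geq\beta/2$ and $(\operatorname{tr}S)^2-\operatorname{tr}S^2\geq2(\alpha-\beta)\beta$. By (\ref{conv}) and $|\tau\times\tau'|^2=1-(\tau\cdot\tau')^2$,
\begin{equation}\label{QS}
c_0Q=\int\Big[(\operatorname{tr}S)^2-\operatorname{tr}S^2-4p\alpha+6p^2\Big]\dd w\geq2\int\Big[(\alpha-\beta)\beta-2p\alpha\Big]\dd w .
\end{equation}

\noindent\textbf{Step 2.} The log-concavity of $g$ and Jensen's inequality imply
\[
\int_0^1g_w\big(sy+(1-s)y'\big)^2\dd s\geq g_w(y)g_w(y').
\]
Moreover, the Fourier transform shows that for unit vectors $e,e'$,
\begin{equation}\label{kernel}
\int\partial_eE_3(\xi-y)\,\partial_{e'}E_3(\xi-y')\dd\xi=\frac1{8\pi}\big(\partial_e\partial_{e'}|\cdot|\big)(y-y').
\end{equation}
Let $\nu:=g_w\mu$. These two facts and (\ref{bond}) yield
\begin{equation}\label{beta}
\beta\geq\iint\frac{|(y-y')\times\mathbf n|^2}{8\pi|y-y'|^3}\dd\nu\dd\nu=\|\partial_{\mathbf n}E_3*\nu\|_2^2 .
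\end{equation}
The kernel here is non-negative. Hence the $L^2$-product of $\partial_{\mathbf n}E_3*\nu$ with $\partial_{\mathbf n}E_3*1_{B_1(w)}$ is at least $C^{-1}\mu(B_2(w))$, and so $\mu(B_2(w))^2\lesssim\beta$. Together with (\ref{QS}) and (\ref{conv}), this gives
\[
\int a_1^3\dd\mu\lesssim\int\mu(B_2(w))^4\dd w\lesssim\int\beta^2\dd w\leq c_0Q+4\int p\alpha\dd w\leq c_0(Q+4I).
\]
Thus (\ref{low1}) holds.

\medskip\noindent\textbf{Step 3.} To get the sharp constant, we test (\ref{beta}) with a line. Fix $w$ and $(x,\tau)$. Let
\[
\ell:=x+\R\tau,\qquad\nu_0:=8\pi g_w\,\mathcal H^1|_\ell,\qquad\varphi:=\partial_\tau E_3*\nu_0 .
\]
Since $\int_{\R^2}\lambda^2(\lambda^2+|\xi'|^2)^{-2}\dd\xi'=\pi$ for $\lambda\neq0$, Plancherel's theorem gives
\[
\|\varphi\|_2^2=\frac1{4\pi}\int_\ell(8\pi g_w)^2=16\pi\int_\ell g_w^2 .
\]
Denote by $\overline y$ the orthogonal projection of $y$ onto $\ell$, and put $b:=|y-\overline y|=|z\times\tau|$. By (\ref{kernel}), the $L^2$-product of $\varphi$ with $\partial_{\mathbf n}E_3*\nu$ equals $\int\Phi\dd\nu$, where for $y\notin\ell$,
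\[
\Phi(y):=\int_\R\frac{(\mathbf n\cdot\tau)\,b^2+s\;\mathbf n\cdot(y-\overline y)}{(b^2+s^2)^{3/2}}\,h(s)\dd s,\qquad h(s):=g_w(\overline y+s\tau).
\]
The functions $h,h',h''$ are bounded by $1$, and $\int_\R b^2(b^2+s^2)^{-3/2}\dd s=2$. Splitting $h$ into its even and odd parts, we find
\[
\bigg|\int_\R\frac{b^2h(s)\dd s}{(b^2+s^2)^{3/2}}-2h(0)\bigg|\lesssim b^2\log\Big(2+\frac1b\Big),\qquad
\bigg|\int_\R\frac{s\,h(s)\dd s}{(b^2+s^2)^{3/2}}\bigg|\lesssim\log\Big(2+\frac1b\Big).
\]
Choose the sign of $\mathbf n$ so that $\mathbf n\cdot\tau\geq0$. Then $\mathbf n\cdot\tau\geq1-|\tau\times\mathbf n|^2$. In addition, $|\mathbf n\cdot(y-\overline y)|\leq b\,|\tau\times\mathbf n|$. With $\omega(b):=b^2\log^2(2+1/b)$, Young's inequality shows that
\[
\Phi(y)\geq2g_w(\overline y)-C|\tau\times\mathbf n|^2-C\omega(b).
\]
By (\ref{beta}), we have $\beta\geq2\int\Phi\dd\nu-\|\varphi\|_2^2$. Consequently, for a universal constant $C_1$,
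\begin{equation}\label{linear}
\beta-2p\geq F(w;x,\tau)-C_1q\,|\tau\times\mathbf n|^2,
\end{equation}
where
\[
F(w;x,\tau):=\int g_w(y)\Big[4g_w(\overline y)-2g_w(y)-C_1\omega(b)\Big]\dd\mu(y)-16\pi\int_\ell g_w^2 .
\]
Notice that $F$ does not involve $\mathbf n$, and that $F\leq4q$.

\medskip\noindent\textbf{Step 4.} Put $\mathcal L(w):=\int g_w(x)^2F(w;x,\tau)\dd\Sigma$. We claim that
\begin{equation}\label{claim}
(\alpha-\beta)\beta-2p\alpha\geq\mathcal L-Cq^2 .
\end{equation}
If $\beta\geq18q$, then the left-hand side is at least $6q\alpha-2q\alpha=4q\alpha\geq\mathcal L$. If $\beta<18q$, we integrate (\ref{linear}) against $g_w^2\Sigma$ and get $\alpha(\beta-2p)\geq\mathcal L-C_1q\beta$. The claim follows in this case too, because $\beta^2+C_1q\beta\lesssim q^2$.

Now we integrate in $w$. Since $|z|^2=|\overline y-x|^2+b^2$, it holds
\[
\int g_w(x)^2g_w(y)g_w(\overline y)\dd w=c_0\exp\Big(-\frac{|\overline y-x|^2}2-\frac{3b^2}8\Big)\geq c_0\,g(z).
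\]
We also have (\ref{conv}) and
\[
\int g_w(x)^2\int_\ell g_w^2\dd\mathcal H^1\dd w=c_0\sqrt{2\pi},\qquad\int g_w(x)^2g_w(y)\dd w=Ce^{-|z|^2/3}.
\]
Therefore
\[
\int\mathcal L\dd w\geq2c_0\sqrt{2\pi}\int(\overline a_1-8\pi)\dd\Sigma-C\iint e^{-|z|^2/3}\,\omega\big(|z\times\tau|\big)\dd\Sigma\dd\mu .
\]
As $\omega(b)\lesssim(\log\epsilon)^2(b^2+\epsilon^2)$, the last double integral is at most $C(\log\epsilon)^2(A(1)+\epsilon^2I)$. Finally, (\ref{layer}) gives
\[
\int q^2\dd w=C\iint e^{-|y-y'|^2/4}\dd\mu\dd\mu\lesssim N(1).
\]
Inserting these estimates and (\ref{claim}) into (\ref{QS}), we obtain (\ref{low2}).
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop-int}]
By (\ref{A}) and (\ref{point}), $A(r)\leq\int\Theta_r\dd\mu\lesssim J$. Consider the density $r^2u(r\,\cdot)$. It has mass $1/r$, and its flux has the same $L^1$-norm as $j$. Its quantities $a_\rho(y)$ and $\Theta_\rho(y)$ equal $a_{r\rho}(ry)$ and $\Theta_{r\rho}(ry)$. In view of (\ref{point}), it satisfies the assumption of Lemma \ref{lem-upper} with $K=CJ$, and its quantity $I$ is at most $CJ/r$. Its quantities $A(1)$, $N(1)$, $\int a_1^3\dd\mu$ and $\int(\overline a_1-8\pi)\dd\Sigma$ are those of $u$ at radius $r$, divided by $r$.

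Apply Lemmas \ref{lem-upper} and \ref{lem-lower} to this density with $\epsilon=1/J$, and multiply by $r$. We get (\ref{8pi}) and $\int a_r^3\dd\mu\lesssim J+rJ^2$. H\"older's inequality then gives (\ref{P}).
\end{proof}

\section{Free energy inequality}

The next proposition shows that the entropy pays for the potential energy at all sufficiently small scales.

\begin{prop}\label{prop-free}
There is a universal constant $J_0$ with the following property. Suppose that $M=1$ and $J\geq\max\{J_0,\|j\|_1\}$. With $r_*:=\exp(-3\log^4J)$, it holds
\begin{equation}\label{free}
\frac12\int uv-\int u\log_+u\lesssim N(r_*)+\log J .
\end{equation}
\end{prop}

\begin{proof}[\bf Proof]
Let $\Lambda:=\log J$ and $N_*:=1+N(r_*)$. We take $J_0$ large. In particular $e^{-J}\leq r_*\leq J^{-2}$, and $N_*\lesssim J$ by (\ref{point}).

\medskip\noindent\textbf{Step 1.} We prove that
\begin{equation}\label{Ybound}
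Y(r_*)\lesssim N_* .
\end{equation}
The function $W(r):=Z(r)-8\int_0^{r_*}P(\rho)\dr$ is non-decreasing. It satisfies $W(r_*)=Y(r_*)$, and $W\leq Y+8N_*$ on $[r_*,\infty)$. By (\ref{point}), $2\int a_r\dd\Sigma\leq\int\Theta_r\dd\mu\lesssim J$. Thus (\ref{Y}) implies
\begin{equation}\label{W}
W(r)\leq2\int(a_r-8\pi)\dd\Sigma+CN_*\leq CJ-16\pi|\Sigma|,\qquad\text{for }r\in[r_*,J^{-2}].
\end{equation}
We may assume $Y(r_*)\geq1$. Then $|\Sigma|\lesssim J$, and $1\leq W\leq CJ$ on $[r_*,J^{-2}]$.

This interval contains at least $2\Lambda$ consecutive intervals $[r_1,r_2]$ with $\log(r_2/r_1)=\Lambda^3$. Since $2^{2\Lambda}>CJ$, one of them satisfies $W(r_2)\leq2W(r_1)$. We fix it and let $r\in[J^2r_1,J^{-2}r_2]$.

For $s\in[J^{-2},J^2]$, the first inequality in (\ref{W}) gives
\[
\int(a_{sr}-8\pi)\dd\Sigma\geq\frac12W(r_1)-CN_* .
\]
For all other $s$, this integral is at least $-8\pi|\Sigma|\geq-CJ$. Those $s$ have total weight $\mathrm O(J^{-6})$ in (\ref{abar}). Combining these bounds with (\ref{8pi}), we obtain
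\begin{equation}\label{WA}
W(r_1)\lesssim\Lambda^2A(r)+N_* .
\end{equation}
In the last integral of (\ref{A}), the radii $\rho\notin[r_1,r_2]$ contribute at most $J^{-2}(A(r_1)+A(r_2))\lesssim J^{-1}$. The kernel in (\ref{A}) has integral $4/3$ with respect to $\mathrm dr/r$. Hence the mean of $A(r)$ over $[J^2r_1,J^{-2}r_2]$, taken with respect to $\mathrm dr/r$, is at most
\[
\frac43\cdot\frac{Z(r_2)-Z(r_1)}{\Lambda^3-4\Lambda}+\frac CJ\lesssim\frac{W(r_1)}{\Lambda^3}+\frac1J .
\]
Averaging (\ref{WA}) gives $W(r_1)\lesssim\Lambda^{-1}W(r_1)+N_*$. For large $J_0$ the first term on the right is absorbed. Since $Y(r_*)\leq W(r_1)$, (\ref{Ybound}) follows.

\medskip\noindent\textbf{Step 2.} Every $a\geq0$ satisfies
\[
\frac a{4\pi}\leq\frac{a(a-8\pi)}{32\pi^2}+\min\{2,a\}.
\]
Recall that $4\pi|\Sigma|=N(0)$. The first inequality in (\ref{Y}) then yields
\begin{equation}\label{split}
|\Sigma|\leq\frac{N(r_*)}{4\pi}+\frac{Y(r_*)}{32\pi}+\int_0^1\!\!\int\min\{2,a_\rho\}\dd\mu\dr .
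\end{equation}
Since $\int a_\rho\dd y=\frac{2\pi}3\rho^2$, for any $\lambda>0$ we have
\[
\int\min\{2,a_\rho\}\dd\mu\leq2\mu\{u>\lambda\}+\frac{2\pi}3\lambda\rho^2 .
\]
Take $\rho=e^{-s}$ and $\lambda=e^{2s}(1+s)^{-2}$, so that the last term is integrable over $s>0$. The condition $u>\lambda$ forces
\[
2s\leq\log_+u+2\log(1+\log_+u)+C .
\]
Let $H:=\int u\log_+u$. By Fubini's theorem and Jensen's inequality, the last term in (\ref{split}) is at most $H+2\log(1+H)+C$. We may assume $H\leq|\Sigma|$, since otherwise (\ref{free}) is trivial. Therefore
\[
|\Sigma|-H\leq\frac{Y(r_*)}{32\pi}+2\log(1+|\Sigma|)+CN_* .
\]
If $|\Sigma|\leq J^2$, then (\ref{free}) follows from (\ref{Ybound}). If $|\Sigma|>J^2$, then (\ref{W}) gives $Y(r_*)\leq-8\pi|\Sigma|$, which absorbs the logarithm. The proof is completed.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Replacing $u$ by $M^2u(M\,\cdot)$, we may assume $M=1$. Let $J$ be as in Proposition \ref{prop-free}. Integrate (\ref{P}) over $[r_*,R]$ and insert the result in (\ref{free}). For every $R\in(0,1]$, this gives
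\begin{equation}\label{refined}
\frac12\int uv-\int u\log_+u\lesssim J^{1/3}\log^4J+(RJ^2)^{1/3}+N(R).
\end{equation}
For $R<r_*$ we have simply used $N(r_*)\leq N(R)$. Since $N(R)\leq1/(2R)$, the choices $J=J_0+\|j\|_1$ and $R=J^{-1/2}$ prove (\ref{main}).

To see that the exponent is optimal, take $u=R^{-3}U(\cdot/R)$, where $U$ is a smooth probability density with compact support. As $R\to0$, the left-hand side of (\ref{main}) is comparable to $R^{-1}$, while $\|j\|_1=\mathrm O(R^{-2})$.

For the coefficient of the entropy, let $d$ be the distance to the unit circle. Let $\chi$ be a smooth cut-off which equals $1$ on $[0,1/4]$ and vanishes beyond $1/2$. Take
\[
u=\chi(d)\,U_\lambda(d),\qquad U_\lambda(d):=\frac{8\lambda^2}{(\lambda^2+d^2)^2},\qquad\lambda=e^{-L}\to0 .
\]
Then $M\to16\pi^2$, and $u$ is a superposition of coaxial circular wires. On the support of $u$, at distance $s$ from such a wire of unit density, its potential is $-\frac1{2\pi}\log s+\mathrm O(1)$. Its field differs from that of a straight wire by $\mathrm O(\log(2/s))$. The planar field generated by $U_\lambda$ is $\nabla\log U_\lambda$. It follows that $v=-2\log(\lambda^2+d^2)+\mathrm O(1)$ and $\nabla v=\nabla\log U_\lambda(d)+\mathrm O(L)$ on the support of $u$. Thus $\|j\|_1=\mathrm O(L)$, whereas $\frac12\int uv$ and $\int u\log_+(M^2u)$ both equal $2ML+\mathrm O(1)$. With a coefficient less than $1$, the left-hand side of (\ref{main}) would be of order $L$ and the right-hand side at most of order $\sqrt L$.
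\end{proof}

\section{Speed of collapse}

In this section $u$ is the maximal solution to (\ref{pks}), and $\mu_t:=u(t)\dd x$. By the scaling $u\mapsto M^2u(Mx,M^2t)$, we may assume $M=1$.

\subsection{Weighted free energy}

To avoid moment conditions, we measure the entropy relative to $\psi:=e^{-|\cdot|}*u_0$. This function satisfies $0<\psi\leq1$, $\int\psi=8\pi$ and $|\nabla\log\psi|\leq1$. Define
\[
G(t):=\frac12\int uv-\int u\log\frac u\psi .
\]

\begin{lem}\label{lem-G}
The function $D$ is locally integrable and $G$ is locally absolutely continuous on $(0,T)$. For almost every $t$, we have $u(t)\in W^{1,1}$, $\|j\|_1\leq\sqrt D$ and
\begin{equation}\label{G}
G'\geq D-\sqrt D\geq\frac{D-1}2,\qquad G\leq\frac12\int uv-\int u\log_+u+8\pi .
\end{equation}
If $u_0$ has compact support, then $G$ is continuous at $t=0$.
\end{lem}

\begin{proof}[\bf Proof]
Fix $T'<T$. Constants in this proof may depend on the solution and on the time interval. The drift $\nabla v$ is bounded on $[0,T']$, so Aronson's Gaussian upper bound \cite{Ar68} gives $u(t)\leq Ce^{Ct\Delta}u_0$. Hence $u\leq C\psi$ on compact subintervals of $(0,T']$. If $u_0$ has compact support, this bound holds on $[0,T']$. With $f:=\log(u/\psi)$, it implies $u(1+f^2)\leq C\psi$. The continuity at $t=0$ follows by dominated convergence.

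Multiply $\partial_tu=\dv j$ by $\chi^2f$, where $\chi$ is a spatial cut-off with $|\nabla\chi|\leq1$. We have
\[
\nabla f=\frac ju+\nabla v-\nabla\log\psi,
\]
and the last two terms are bounded. Young's inequality therefore bounds $\iint\chi^2|j|^2/u$ on compact time intervals, independently of $\chi$. Thus $D\in L^1_{\rm loc}$. Letting $\chi\to1$, we obtain $\frac{\mathrm d}{\mathrm dt}\int uf=-\int j\cdot\nabla f$. Since $u$ is bounded, $j$ is square integrable locally in time, and $\frac{\mathrm d}{\mathrm dt}\frac12\int uv=-\int j\cdot\nabla v$. Hence
\[
G'=D-\int j\cdot\nabla\log\psi .
\]
The Cauchy-Schwarz inequality gives $\|j\|_1\leq\sqrt D$. This proves the first part of (\ref{G}), and also $\nabla u\in L^1$. The second part follows from $uf\geq u\log_+u-\psi$.
\end{proof}

\begin{lem}\label{lem-ode}
Suppose that $G\leq c_1D^{1/4}+c_2$ almost everywhere on $(t_0,T)$, with $c_1,c_2>0$. If $t\in(t_0,T)$ and $G(t)>4c_1+2c_2$, then $T-t\leq11c_1^4\,G(t)^{-3}$.
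\end{lem}

\begin{proof}[\bf Proof]
As long as $G>4c_1+2c_2$, we have $D^{1/4}\geq G/(2c_1)\geq2$. Then (\ref{G}) gives $G'\geq D/2\geq G^4/(32c_1^4)$. So the condition on $G$ persists up to $T$, and we conclude by integrating this inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

\textbf{Step 1.} By Theorem \ref{thm1} and Lemma \ref{lem-G}, the assumption of Lemma \ref{lem-ode} holds on $(0,T)$ with universal constants.

Under the assumptions of Statement (3), $\psi\geq e^{-2}$ on the support of $u_0$. Hence $G(0)\geq-\mathcal F[u_0]-2$, and Lemma \ref{lem-ode} with $t\to0$ gives the bound on $T$. For $u_0=R^{-3}U(\cdot/R)$ as in Sect.\,4, we have $-\mathcal F[u_0]\asymp R^{-1}$ and $T\geq\|u_0\|_\infty^{-1}\asymp R^3$. So the exponent is optimal, and Statement (3) is proved.

\medskip\noindent\textbf{Step 2.} From now on $T<\infty$, and we write $\delta:=T-t$. Lemma \ref{lem-ode} gives $G(t)\lesssim1+\delta^{-1/3}$. By (\ref{G}),
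\begin{equation}\label{DG}
\mathcal D(t)\leq2G(t)-2G(T/2)+T .
\end{equation}
The function $u$ solves the continuity equation with the smooth velocity $-j/u$, and $\iint|j|$ is finite on compact time intervals. For such an equation, the flow $\mathsf X_t$ of the velocity, started at time $T/2$, exists $\mu_{T/2}$-almost everywhere and pushes $\mu_{T/2}$ forward to $\mu_t$. See Proposition 8.1.8 in \cite{AGS08}. By Minkowski's inequality, for $T/2\leq s<t<T$,
\begin{equation}\label{W2}
W_2(\mu_s,\mu_t)\leq\|\mathsf X_t-\mathsf X_s\|_{L^2(\mu_{T/2})}\leq\int_s^t\sqrt D\leq\big((t-s)\,\mathcal D(t)\big)^{1/2}.
\end{equation}
Since $\mathcal D(t)=\mathrm O(\delta^{-1/3})$, these bounds are summable over dyadic intervals approaching $T$. Thus $\mathsf X_t-\mathrm{id}$ converges in $L^2(\mu_{T/2})$. The limit defines a probability measure $\mu_T$, to which $\mu_t$ converges narrowly. Moreover,
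\begin{equation}\label{dyadic}
W_2(\mu_t,\mu_T)\leq\sum_{i\geq1}\Big(2^{-i}\delta\;\mathcal D\big(T-2^{-i}\delta\big)\Big)^{1/2}.
\end{equation}

\noindent\textbf{Step 3.} Fix $\theta$ with $\sum m_i^2<\theta\leq2$. The diagonal has $\mu_T\otimes\mu_T$-measure $\sum m_i^2$. By narrow convergence, there are $\rho_0>0$ and $t_0<T$ such that
\[
\mu_t\otimes\mu_t\big\{|y-y'|\leq\rho_0\big\}\leq\theta,\qquad\text{for }t\in(t_0,T).
\]
At these times, $N(R)\leq\theta/(2R)+1/(2\rho_0)$ for every $R>0$. Apply (\ref{refined}) with $J=J_0+\sqrt D$ and $R=\theta^{3/4}J^{-1/2}$. Since $J^{1/3}\log^4J=o(J^{1/2})$, we get
\[
G\leq C\theta^{1/4}D^{1/4}+c_2\qquad\text{almost everywhere on }(t_0,T),
\]
where $c_2$ depends on $\theta$ and $\rho_0$. Lemma \ref{lem-ode} implies $\limsup_{t\to T}\delta^{1/3}G(t)\lesssim\theta^{1/3}$. Now use (\ref{DG}) and (\ref{dyadic}), and let $\theta$ decrease to $\sum m_i^2$. This proves Statement (1).

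\medskip\noindent\textbf{Step 4.} Under the assumption of Statement (2), $a_\rho$ is uniformly bounded. Therefore $N(r_*)=\mathrm O(\log^4J)$, and Proposition \ref{prop-free} gives $G\leq c_3\log^4(J_0+\sqrt D)$. Here $c_3$, and $c_4>0$ below, depend on the Morrey bound. Once $G$ is large, (\ref{G}) yields $G'\geq\frac12\exp(c_4G^{1/4})$. It follows that
\[
\delta\leq2\int_{G(t)}^\infty\exp\big(-c_4s^{1/4}\big)\dd s .
\]
Hence $G(t)\leq\mathrm O(|\log\delta|^4)$. Statement (2) follows from (\ref{DG}) and (\ref{dyadic}). \qed

\subsection{Proof of Theorem \ref{thm3}}

We first show that mass cannot gather below the scale $R=R(t)=\delta^{1/3}$.

\begin{lem}\label{lem-early}
For every $\epsilon\in(0,1)$, it holds $\displaystyle\limsup_{t\to T}\sup_{x\in\R^3}\mu_t\big(B_{\epsilon R}(x)\big)\lesssim\epsilon^{2/5}$.
\end{lem}

\begin{proof}[\bf Proof]
Let $\eta:=\epsilon^{12/5}$. For $t$ close to $T$, (\ref{speed}) gives $\mathcal D(t)\lesssim R^{-1}$. So there is $s\in[t-\eta\delta,t]$ with $D(s)\lesssim\eta^{-1}R^{-4}$. Apply Lemma \ref{lem-point} to $u(s)$ with $J=C\eta^{-1/2}R^{-2}$. Since $2\epsilon R\geq e^{-J}$ for $t$ close to $T$, we obtain
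\[
\mu_s\big(B_{2\epsilon R}(x)\big)\lesssim\epsilon R\sqrt J\lesssim\epsilon\,\eta^{-1/4}.
\]
By (\ref{W2}), $W_2(\mu_s,\mu_t)^2\lesssim\eta R^2$. Chebyshev's inequality then gives
\[
\mu_t\big(B_{\epsilon R}(x)\big)\lesssim\epsilon\,\eta^{-1/4}+\eta\,\epsilon^{-2}=2\epsilon^{2/5}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
Suppose that $\mu_T(\{x_0\})=m>0$. The second limit in (\ref{scale}) is contained in Lemma \ref{lem-early}. By (\ref{speed}) and Chebyshev's inequality, $\mu_t(B_{KR}(x_0))\geq m-CK^{-2}$ for $t$ close to $T$. Narrow convergence gives $\limsup_{t\to T}\mu_t(B_{KR}(x_0))\leq m$. This proves the first limit.

$1\Rightarrow4$. Choose $\epsilon$ so that $\mu_t(B_{\epsilon R}(x_0))\leq m/2$ for $t$ close to $T$. Every coupling of $\mu_t$ and $\mu_T$ then moves a mass of at least $m/2$ over a distance of at least $\epsilon R$. This gives the lower bound, and (\ref{speed}) gives the upper bound.

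$4\Rightarrow3$. Let $t':=T-\vartheta\delta$, where $\vartheta>0$ is small and fixed. By the triangle inequality, $W_2(\mu_t,\mu_{t'})\geq c\,\delta^{1/3}$ for some $c>0$ and all $t$ close to $T$. Hence (\ref{W2}) implies
\[
\mathcal D(t')\geq c^2\delta^{-1/3}=c^2\vartheta^{1/3}(T-t')^{-1/3}.
\]
The upper bound is again (\ref{speed}).

The implication $3\Rightarrow2$ is trivial, and $2\Rightarrow1$ follows from (\ref{speed}).
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Al72} W. K. Allard, On the first variation of a varifold, Ann. of Math. 95 (1972).
\bibitem{AA76} W. K. Allard and F. J. Almgren, The structure of stationary one dimensional varifolds with positive density, Invent. Math. 34 (1976).
\bibitem{AGS08} L. Ambrosio, N. Gigli and G. Savar\'e, Gradient Flows in Metric Spaces and in the Space of Probability Measures, 2nd ed., Birkh\"auser, 2008.
\bibitem{Ar68} D. G. Aronson, Non-negative solutions of linear parabolic equations, Ann. Scuola Norm. Sup. Pisa 22 (1968).
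\bibitem{Be93} W. Beckner, Sharp Sobolev inequalities on the sphere and the Moser-Trudinger inequality, Ann. of Math. 138 (1993).
\bibitem{BDP06} A. Blanchet, J. Dolbeault and B. Perthame, Two-dimensional Keller-Segel model: optimal critical mass and qualitative properties of the solutions, Electron. J. Differential Equations (2006), No. 44.
\bibitem{BCKSV99} M. P. Brenner, P. Constantin, L. P. Kadanoff, A. Schenkel and S. C. Venkataramani, Diffusion, attraction and collapse, Nonlinearity 12 (1999).
\bibitem{BC26a} F. Buseghin and C. Collot, Determination of the long-time dynamics for the 2D Keller-Segel equation at critical mass, arXiv:2606.20866.
\bibitem{BC26b} F. Buseghin and C. Collot, Classification of the dynamics of radial solutions to the 2D parabolic-elliptic Keller-Segel system, arXiv:2606.20870.
\bibitem{CL92} E. Carlen and M. Loss, Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$, Geom. Funct. Anal. 2 (1992).
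\bibitem{CS26} L. D. Chabi and P. Souplet, Sharp macroscopic blow-up behavior for the parabolic-elliptic Keller-Segel system in dimensions $n\geq3$, arXiv:2601.14469.
\bibitem{CKSTT04} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$, Comm. Pure Appl. Math. 57 (2004).
\bibitem{CGMN23} C. Collot, T.-E. Ghoul, N. Masmoudi and V. T. Nguyen, Collapsing-ring blowup solutions for the Keller-Segel system in three dimensions and higher, J. Funct. Anal. 285 (2023).
\bibitem{GS24} I. Glogi\'c and B. Sch\"orkhuber, Stable singularity formation for the Keller-Segel system in three dimensions, Arch. Ration. Mech. Anal. 248 (2024).
\bibitem{HMV97} M. A. Herrero, E. Medina and J. J. L. Vel\'azquez, Finite-time aggregation into a single point in a reaction-diffusion system, Nonlinearity 10 (1997).
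\bibitem{HNS25} T. Y. Hou, V. T. Nguyen and P. Song, Axisymmetric type II blowup solutions to the three-dimensional Keller-Segel system, preprint, 2025.
\bibitem{HY20} C.-Y. Hsieh and Y. Yu, Long-time dynamics of classical Patlak-Keller-Segel equation, arXiv:2009.01550.
\bibitem{IK50} J. H. Irving and J. G. Kirkwood, The statistical mechanical theory of transport processes. IV, J. Chem. Phys. 18 (1950).
\bibitem{LSZ26} T. Li, Y. Sun and K. Zhang, Nonradial stability of an infinite family of self-similar blow-up profiles for the three-dimensional Keller-Segel equation, arXiv:2609.06479.
\bibitem{LZ25} Z. Li and T. Zhou, Nonradial stability of self-similar blowup to Keller-Segel equation in three dimensions, preprint, 2025.
\bibitem{MRS14} F. Merle, P. Rapha\"el and J. Szeftel, On collapsing ring blow-up solutions to the mass supercritical nonlinear Schr\"odinger equation, Duke Math. J. 163 (2014).
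\bibitem{PV09} F. Planchon and L. Vega, Bilinear virial identities and applications, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).
\bibitem{SS01} T. Senba and T. Suzuki, Chemotactic collapse in a parabolic-elliptic system of mathematical biology, Adv. Differential Equations 6 (2001).
\bibitem{Se18} D. Serre, Divergence-free positive symmetric tensors and fluid dynamics, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018).
\bibitem{SW19} P. Souplet and M. Winkler, Blow-up profiles for the parabolic-elliptic Keller-Segel system in dimensions $n\geq3$, Comm. Math. Phys. 367 (2019).
\bibitem{Su05} T. Suzuki, Free Energy and Self-Interacting Particles, Birkh\"auser, 2005.
\bibitem{Wi13} M. Winkler, Finite-time blow-up in the higher-dimensional parabolic-parabolic Keller-Segel system, J. Math. Pures Appl. 100 (2013).
\end{thebibliography}

\end{document}
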